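# Optimal and adaptive rates for decentralized conic-constrained optimization over time-varying directed networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group of agents minimizes a strongly convex sum of private functions, under private nonlinear conic constraints, over a time-varying directed network. Hamedani and Aybat reach accuracy $\varepsilon$ with $O(\varepsilon^{-1/2})$ gradient evaluations and $O(\varepsilon^{-1/2}\log\frac1\varepsilon)$ communication rounds, given compact domains and a bound on the multipliers. We give an algorithm that needs neither. It uses $O(\log\frac1\varepsilon)$ gradient evaluations and $O(\varepsilon^{-1/2})$ rounds, which is optimal in the worst case. On every fixed instance it uses $o(\varepsilon^{-1/2})$ rounds. For smooth inequality constraints and polyhedral regularizers it uses $O(\log\frac1\varepsilon)$ rounds, with no constraint qualification beyond the existence of multipliers.

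## 1. Setting

Agents $i=1,\dots,N$ solve
$$\min_{\xi\in\mathbb R^d}\ \sum_i \big(f_i(\xi)+\rho_i(\xi)\big)\quad\text{subject to}\quad g_i(\xi)\in-K_i\ \text{ for all } i,$$
where each $K_i$ is a closed convex cone and only agent $i$ knows $(f_i,\rho_i,g_i,K_i)$.

Agent $i$ holds the block $x^{(i)}$ of $x\in(\mathbb R^d)^N$. Put $f(x)=\sum_i f_i(x^{(i)})$ and define $\rho$ likewise. Let $\varphi=f+\rho$, $X=\operatorname{dom}\rho$ and $g(x)=(g_i(x^{(i)}))_i$. Let $P=\frac1N\mathbf 1\mathbf 1^\top$ and $Q=I-P$; all $N\times N$ matrices act blockwise. Define
$$\Lambda=\Big\{\lambda:\sum_i\lambda^{(i)}=0\Big\},\qquad Y=\Big(\prod_iK_i^*\Big)\times\Lambda,$$
$$G(x)=(g(x),Qx),\qquad \mathcal L(x,y)=\varphi(x)+\langle y,G(x)\rangle .$$
We write $y=(\theta,\lambda)$ and $|\theta|_\infty=\max_i\|\theta^{(i)}\|$.

**(A1) Data.** Each $\rho_i$ is proper, closed and convex, $f_i$ is convex, and $g_i$ is $K_i$-convex. Both $f_i$ and $g_i$ are differentiable near $\operatorname{dom}\rho_i$. On $\operatorname{dom}\rho_i$, the gradient $\nabla f_i$ is $L_f$-Lipschitz, the Jacobian $Jg_i$ is $L_g$-Lipschitz, and $\|Jg_i\|\le1$. The last condition is the Jacobian bound of [1], after rescaling $g_i$.

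**(A2) Multipliers.** $\mathcal L$ has a saddle point $(x^*,y^*)$ on $X\times Y$. Let $Y^*$ be the set of all $y^*$ that form a saddle point with $x^*$, and let $\varphi^*=\varphi(x^*)$. Thus $\mathcal L(x^*,y)\le\varphi^*\le\mathcal L(x,y^*)$ on $X\times Y$.

**(A3) Growth.** There are $\mu>0$ and $H\ge0$ such that
$$\mathcal L(x,y^*)-\varphi^*\ge\tfrac\mu2\|x-x^*\|^2-\tfrac H2\|Qx\|^2\qquad(x\in X,\ y^*\in Y^*).$$

If each $f_i$ is $\mu$-strongly convex, as in [1], this holds with $H=0$.

It also holds, with $H=L_f+\mu$, if the $f_i$ are convex and $L_f$-smooth on $\mathbb R^d$ and only their average is $2\mu$-strongly convex. To see this, let $B_i$ be $f_i$ minus its linearization at the solution, and let $\bar\xi$ be the mean of the blocks of $x$. Optimality of $x^*$ gives $\mathcal L(x,y^*)-\varphi^*\ge\sum_iB_i(x^{(i)})$. Smoothness and $\|\nabla B_i\|^2\le2L_fB_i$ give $B_i(\bar\xi)\le2B_i(x^{(i)})+L_f\|x^{(i)}-\bar\xi\|^2$. Finally, $\sum_iB_i(\bar\xi)\ge\mu(\|x-x^*\|^2-\|Qx\|^2)$.

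**(A4) Network.** In each round the agents can multiply by a nonnegative column-stochastic matrix with positive diagonal, supported on the current digraph. There is an integer $\tau$ such that, for the product $A$ of any $\tau$ consecutive matrices, the push-sum matrix $R=\operatorname{diag}(A\mathbf 1)^{-1}A$ satisfies $\|R-P\|\le1/(64N)$.

Both network constructions in [1], directed and undirected, satisfy $\|R-P\|\le N\Gamma\beta^\tau$ for constants $\Gamma$ and $\beta<1$. So one may take $\tau=\lceil\log(64N^2\Gamma)/\log(1/\beta)\rceil$.

**Costs and accuracy.** A message is one vector in $\mathbb R^d$ and one scalar. An *oracle call* evaluates $(\nabla f_i,g_i,Jg_i)$ once at each agent.

Let $x^{\rm in}\in X$ be the starting point and put $r_0=\mu+256H$. Let $D>0$ be any number with
$$D^2\ge\|y^*\|^2+\mu r_0\|x^{\rm in}-x^*\|^2\quad\text{for some }y^*\in Y^*.\tag{1}$$
Define
$$\kappa=1+\frac{L_f+H+L_gD}{\mu},\qquad \operatorname{viol}(x)^2=\|Qx\|^2+\sum_i\operatorname{dist}^2\big(g_i(x^{(i)}),-K_i\big),$$
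$$\operatorname{err}(x)=\max\big\{|\varphi(x)-\varphi^*|,\ D\operatorname{viol}(x),\ \mu\|x-x^*\|^2\big\}.$$
This error controls all the quantities bounded in [1].

## 2. Previous work and new results

The main theorem of Hamedani and Aybat [1] gives error $O(1/k^2)$ after $k$ oracle calls and $O(k\log k)$ rounds. It assumes compact domains and strong convexity of every $f_i$. For nonlinear constraints, its step sizes require a bound on the multipliers. To my knowledge this is still the best bound for the full problem on time-varying digraphs. The closest later results are the following.

- Xu, Aybat and Gürbüzbalaban [2] add backtracking and obtain $O(1/k)$ for convex problems on static undirected graphs. They keep the compactness and multiplier-bound assumptions.
- Kovalev, Borodich, Gasnikov and Feoktistov [3] prove that $\Theta(\varepsilon^{-1/2})$ rounds and $\Theta(1/\varepsilon)$ subgradients are optimal for quadratically regularized Lipschitz objectives. Their problem is unconstrained, and their time-varying gossip matrices must have zero row and column sums.
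- Linear decentralized rates are known for affine equality constraints [4].
- In the centralized setting, Zhang and Lan [5] use $O(\log\frac1\varepsilon)$ oracle calls and $O(\varepsilon^{-1/2})$ matrix–vector products, given the smoothness of the optimal Lagrangian. Their adaptive variant does not need this constant, but needs a bounded domain and loses a logarithm.
- Also in the centralized setting, Aybat and Wang [6] prove linear convergence under metric subregularity.

For $y\in Y$ let
$$\operatorname{gap}(y)=\sup_{x\in X}\big\{\varphi^*-\mathcal L(x,y)-\mu\|x-x^*\|^2\big\}.$$
We say that the *error bound* holds with constant $c$ if
$$\operatorname{dist}^2(y,Y^*)\le c\operatorname{gap}(y)\qquad\text{for all }y\in Y\text{ with }\|y\|\le5D.\tag{EB}$$

**Theorem 1.** Assume (A1)–(A4). The algorithm of Section 4 has only the parameters $N,\tau,\mu,H,L_f,L_g$. For every $\varepsilon>0$, its output satisfies $\operatorname{err}\le\varepsilon$ from some time on. With $\ell_\varepsilon=\log(2+D^2/(\mu\varepsilon))$, the cost up to that time is bounded as follows.

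**(a)** It uses $O(\sqrt\kappa\,\ell_\varepsilon)$ oracle calls and
$$O\Big(\tau\Big(\frac{D}{\sqrt{\mu\varepsilon}}+\sqrt\kappa\,\ell_\varepsilon\Big)\Big)\ \text{ rounds.}$$

**(b)** For every fixed instance and network, it uses $o(\varepsilon^{-1/2})$ rounds as $\varepsilon\to0$. Thus the error after $k$ rounds is $o(1/k^2)$.

**(c)** If (EB) holds, it uses
$$O\Big(\tau\sqrt{\kappa+c/\mu}\;(\ell_\varepsilon+\log\kappa)\Big)\ \text{ rounds.}$$

The constants in (a) and (c) are absolute. Each agent performs $O(1)$ proximal steps, cone projections and Jacobian–vector products per $\tau$ rounds.

**Theorem 2.** Assume (A1)–(A3). Suppose each $\rho_i$ is polyhedral or the indicator of a Euclidean ball, and each $K_i$ is polyhedral. Then (EB) holds for some $c$. Positive semidefinite cones $K_i$ are also allowed, provided some $y^*\in Y^*$ is strictly complementary in those blocks.

In particular, the algorithm converges linearly on both test problems of [1]: projection onto an intersection of ellipsoids, and the isotonic LASSO.

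In a *span method*, each agent starts from zero vectors. It may form arbitrary linear combinations and exchange vectors of $\mathbb R^d$ with its current neighbors. It may also apply $\nabla f_i$, $g_i$, $Jg_i$, $Jg_i^\top$, its proximal map and its cone projection any number of times.

**Theorem 3.** For every even $N$, all $\mu,D>0$ and all integers $\tau\ge1$, $k\ge0$, there is an instance satisfying (A1)–(A4) and (1), with $L_f=\mu$, $H=L_g=0$ and $x^{\rm in}=0$, on which every span method has
$$\operatorname{err}\ge\frac{D^2}{200\,\mu\,(1+k/\tau)^2}\quad\text{after $k$ rounds.}$$

So the leading term in Theorem 1(a) is optimal jointly in $\tau,D,\mu,\varepsilon$ among span methods. The hard instance depends on $k$, which is consistent with (b) and (c). The oracle bound has the order of the classical lower bound for unconstrained problems [7].

| | Hamedani–Aybat [1] | This paper |
|---|---|---|
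| Oracle calls | $O(\varepsilon^{-1/2})$ | $O(\log\frac1\varepsilon)$ |
| Rounds, worst case | $O(\varepsilon^{-1/2}\log\frac1\varepsilon)$ | $\Theta(\varepsilon^{-1/2})$ |
| Rounds, fixed instance | $O(\varepsilon^{-1/2}\log\frac1\varepsilon)$ | $o(\varepsilon^{-1/2})$ |
| Rounds, class of Theorem 2 | $O(\varepsilon^{-1/2}\log\frac1\varepsilon)$ | $O(\log\frac1\varepsilon)$ |
| Compact domains, multiplier bound | required | not required |
| Strong convexity | each $f_i$ | the sum suffices |

Two points qualify this comparison. First, we use a known $\tau$ and the column-stochastic structure of the networks, whereas the theorem in [1] is stated for an abstract averaging operator. Second, $D$ includes the consensus multiplier $\lambda^*$. The constants in [1] take $\lambda^*=0$, which is not possible in general: for $f_i(\xi)=\frac12(\xi-a_i)^2$ and no constraints, $\lambda^{*(i)}=a_i-\bar a$. This does not affect the orders in the table.

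**Ideas used.** The outer loop is the method of multipliers [8]. The inner loop combines Nesterov averaging [7], sliding with linearized constraints [5, 9], and the Chen–Teboulle predictor–corrector step [10]. Pairing row- and column-stochastic matrices comes from push–pull methods [11]. Our tracker is a form of error feedback, as in [3]. Condition (EB) is related to Fercoq's growth condition on the smoothed gap [12].

The communication logarithm disappears because we keep the approximate consensus multiplier exactly in $\Lambda$. Its error then enters the analysis only at second order, so averaging to constant accuracy is enough.

## 3. Communication primitives

Put $\delta=1/17$.

**Lemma 4.** Each of the following takes at most $2\tau$ rounds.

1. Applying a time-dependent matrix $W$ with $W=QWQ$ and $\|W-Q\|\le\delta$.
2. Given $\nu\in\Lambda$ and any $s$, computing $\nu'\in\Lambda$ with $\|\nu'-Qs\|\le\delta\|\nu-Qs\|$.
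3. Given local numbers $h_i\ge0$, agreeing on $\max_ih_i$, or on a number between $\frac{63}{64}\sum_i h_i$ and $\frac{65}{64}\sum_i h_i$.

*Proof.* Let $R$ belong to the first $\tau$ rounds, and $A',R'$ to the next $\tau$ rounds. Set
$$W=(I-A')(I-R).$$
Since $R\mathbf 1=\mathbf 1$ and $\mathbf 1^\top A'=\mathbf 1^\top$, we have $W=QWQ$. Moreover,
$$W-Q=-(R-P)-\operatorname{diag}(A'\mathbf 1)(R'-P)Q+A'(R-P).$$
We have $\|\operatorname{diag}(A'\mathbf 1)\|\le N$ and $\|A'\|\le\sqrt N$. So each term has norm at most $1/64$, and $3/64<\delta$.

For part 2, take $\nu'=\nu+W(s-\nu)$. Then $\nu'\in\Lambda$ and $\nu'-Qs=(W-Q)(Qs-\nu)$.

For part 3, note that $|NR_{ij}-1|\le1/64$. In particular $A$ is entrywise positive, so forwarding running maxima for $\tau$ rounds gives every agent the global maximum. To approximate the sum, compute $N\max_i(Rh)_i$. ∎

The $\Lambda$-component $\lambda$ of each dual iterate is stored implicitly, as a vector $s$ with $\lambda=Qs$. Forming linear combinations and adding multiples of $Qu$ are then local operations on $s$. The projection $\Pi_Y$ below leaves this component unchanged and acts locally on $\theta$. The vectors $\nu$ are stored explicitly. We write $\operatorname{Track}(\nu,\lambda)$ for the result of part 2.

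## 4. The algorithm

Put $\alpha=\mu/10$ and $q=0.95$.

### One stage

The input is $x_0\in X$, $y_0=(\theta_0,\lambda_0)\in Y$, $\nu_0\in\Lambda$, a penalty $r\ge r_0$ and a smoothness estimate $L$. Set
$$n=\big\lceil2\sqrt{L/\alpha}\,\big\rceil,\quad m=\big\lceil 32\sqrt{r/\mu}\,/n\big\rceil,\quad \gamma_t=\tfrac2{t+1},\quad u_0=z_0=\bar x_0=x_0 .$$
For $t=1,\dots,n$, do the following.

1. Call the oracle at $\underline x_t=(1-\gamma_t)\bar x_{t-1}+\gamma_tz_{t-1}$. Let $G_t$ and $\mathcal L_t$ be $G$ and $\mathcal L$ with $f,g$ replaced by their linearizations at $\underline x_t$.
2. For $j=(t-1)m+1,\dots,tm$ (the $t$-th *block*), put $w_j=\frac{2t}{mn(n+1)}$ and compute
$$\begin{aligned}
c_j&=(1-w_j)y_{j-1}+w_jy_0,\\
v_j&=(v_j^\theta,v_j^\lambda)=\Pi_Y\big(c_j+rw_jG_t(u_{j-1})\big),\\
\nu_j&=\operatorname{Track}(\nu_{j-1},v_j^\lambda),\qquad \hat v_j=(v_j^\theta,\nu_j),\\
u_j&=\arg\min_u\Big\{w_j\mathcal L_t(u,\hat v_j)+\tfrac\alpha2\|u-u_{j-1}\|^2+\tfrac\alpha{2m}\|u-z_{t-1}\|^2\Big\},\\
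y_j&=\Pi_Y\big(c_j+rw_jG_t(u_j)\big).
\end{aligned}$$
3. Let $z_t$ be the mean of the $u_j$ in this block, and let $\bar x_t=(1-\gamma_t)\bar x_{t-1}+\gamma_tz_t$.

The stage returns
$$x_+=\bar x_n,\qquad y_+=(\theta_+,\lambda_+)=\Pi_Y\big(y_0+\tfrac r2G(x_+)\big),\qquad \nu_+=\operatorname{Track}(\nu_0,\lambda_+).$$

Since $\nu_j\in\Lambda$, we have $\langle\nu_j,Qu\rangle=\langle\nu_j,u\rangle$. Hence $u_j$ is computed by one local proximal step.

Define $e_0=\|\nu_0-\lambda_0\|$ and the residual
$$\Delta^2=\|y_+-y_0\|^2+r\alpha\|x_+-x_0\|^2+e_0^2 .$$
The agents can agree on a number $\hat\Delta\in[\Delta,2\Delta]$ in $O(\tau)$ rounds. Indeed, the only terms that are not sums of local quantities are $\|\frac r2Qx_+\|^2$ and $\|Q(s_0-\nu_0)\|^2$, where $s_0$ represents $\lambda_0$. Replace $Q$ by $W$ in these terms and apply Lemma 4(3). The result lies in $[0.8\Delta^2,1.2\Delta^2]$, and we take twice this result as $\hat\Delta^2$.

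A stage, including the tests below, therefore costs
$$O\big(\sqrt{L/\mu}\big)\text{ oracle calls}\quad\text{and}\quad O\big(\tau(\sqrt{L/\mu}+\sqrt{r/\mu})\big)\text{ rounds}.\tag{2}$$

### Outer loop

Start from the state $(x^{\rm in},0,0)$, with $r=r_0$ and $L=2L_f+r_0$. Repeatedly run a stage from the current state, and then proceed as follows.

- **Rejection.** If $L_f+L_g|\theta_+|_\infty>L$, keep the old state and double $L$.
- **Acceptance.** Otherwise, replace the state by $(x_+,y_+,\nu_+)$ and set $L\leftarrow\max\{L,L_g\hat\Delta\}$. At the first acceptance, initialize the target $b=\hat\Delta/r$. Then apply one of two rules.
  - **Success.** If $\hat\Delta/r\le b$, make $x_+$ the current output and set $b\leftarrow qb$.
  - **Failure.** Otherwise, double $r$.

If the initial $b$ is zero, the algorithm stops; Lemma 6 shows that the output is then exact. We assume $b>0$ from now on.

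## 5. Analysis of one stage

The weights satisfy $\sum_jw_j=1$ and $w_j\le\frac1{16}\sqrt{\mu/r}$. Hence
$$w_j\le\tfrac1{16},\qquad 4rw_j^2\le\alpha.\tag{3}$$
Let $\bar y=\sum_jw_j\hat v_j\in Y$ and $p=\|\bar y-y_0\|$.

**Lemma 5.** For all $x\in X$ and all $y=(\theta,\lambda)\in Y$ with $L_f+L_g|\theta|_\infty\le L$,
$$r\big[\mathcal L(x_+,y)-\mathcal L(x,\bar y)\big]+\tfrac14p^2\le r\alpha\|x-x_0\|^2+\|y-y_0\|^2+\tfrac1{16}e_0^2.\tag{4}$$

*Proof.* Throughout, $t$ is the block containing $j$. For $j\ge1$ put
$$\sigma_j=\|v_j-c_j\|,\qquad \zeta_j=\sqrt2\,rw_j\|u_j-u_{j-1}\|,\qquad e_j=\|\nu_j-v_j^\lambda\|,$$
and define
$$U=\sum_{j\ge1}(\sigma_j^2+\zeta_j^2),\quad E=\sum_{j\ge1}e_j^2,\quad S=\sum_{j\ge1}w_j\|y_{j-1}-y_0\|^2,\quad Z=\sum_t\|z_t-z_{t-1}\|^2 .$$
The map $G_t$ is $\sqrt2$-Lipschitz, so $\|y_j-v_j\|\le\zeta_j$.

*Dual step.* The two projections give
$$\begin{aligned}
2rw_j\langle G_t(u_j),y-y_j\rangle&\le\|y-c_j\|^2-\|y-y_j\|^2-\|y_j-c_j\|^2,\\
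2rw_j\langle G_t(u_{j-1}),y_j-v_j\rangle&\le\|y_j-c_j\|^2-\|y_j-v_j\|^2-\sigma_j^2 .
\end{aligned}$$
We also have
$$\begin{aligned}
2rw_j\langle G_t(u_j)-G_t(u_{j-1}),y_j-v_j\rangle&\le\zeta_j^2+\|y_j-v_j\|^2,\\
2rw_j\langle G_t(u_j),v_j-\hat v_j\rangle&\le2e_j(\sigma_j+\zeta_j)\le4e_j^2+\tfrac12(\sigma_j^2+\zeta_j^2).
\end{aligned}$$
The last line holds because $v_j-\hat v_j$ has only a $\Lambda$-component, and $rw_jQu_j$ is the $\Lambda$-component of $y_j-c_j$. Adding the four inequalities gives
$$2rw_j\big[\mathcal L_t(u_j,y)-\mathcal L_t(u_j,\hat v_j)\big]\le\|y-c_j\|^2-\|y-y_j\|^2-\tfrac12\sigma_j^2+\tfrac32\zeta_j^2+4e_j^2.\tag{5}$$
By the definition of $c_j$ and (3),
$$\|y-c_j\|^2\le\|y-y_{j-1}\|^2+w_j\|y-y_0\|^2-\tfrac{15}{16}w_j\|y_{j-1}-y_0\|^2 .$$

*Primal step.* Strong convexity of the problem defining $u_j$, together with $r\alpha\|u_j-u_{j-1}\|^2\ge2\zeta_j^2$ from (3), gives
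$$\begin{aligned}
2rw_j\big[\mathcal L_t(u_j,\hat v_j)-\mathcal L_t(x,\hat v_j)\big]\le{}&r\alpha\big(\|x-u_{j-1}\|^2-\|x-u_j\|^2\big)-2\zeta_j^2\\
&+\tfrac{r\alpha}m\big(\|x-z_{t-1}\|^2-\|x-u_j\|^2-\|u_j-z_{t-1}\|^2\big).
\end{aligned}\tag{6}$$
By Jensen's inequality, the second line sums over block $t$ to at most
$$r\alpha\big(\|x-z_{t-1}\|^2-\|x-z_t\|^2-\|z_t-z_{t-1}\|^2\big).$$
Convexity gives $\mathcal L_t\le\mathcal L$ on $X\times Y$, so $\sum_jw_j\mathcal L_t(x,\hat v_j)\le\mathcal L(x,\bar y)$. Summing (5) and (6) over $j$ now yields
$$2r\Big[\sum_jw_j\mathcal L_t(u_j,y)-\mathcal L(x,\bar y)\Big]+r\alpha Z\le2r\alpha\|x-x_0\|^2+2\|y-y_0\|^2-\tfrac{15}{16}S-\tfrac12U+4E.\tag{7}$$

*Tracking error.* Set $v_0=y_0$ and $\zeta_0=0$. Lemma 4(2) gives
$$e_j\le\delta\big(e_{j-1}+\|v_j-v_{j-1}\|\big)\le\delta\big(e_{j-1}+\sigma_j+w_j\|y_{j-1}-y_0\|+\zeta_{j-1}\big).$$
Square and sum over $j$. Since $4\delta^2\le1/65$, we get $E\le\frac1{65}(E+e_0^2+U+S)$, that is,
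$$E\le\tfrac1{64}(e_0^2+U+S).$$
Next, $\|\hat v_j-y_0\|\le e_j+\sigma_j+\|y_{j-1}-y_0\|$. The square of the right side is at most $6e_j^2+6\sigma_j^2+\frac32\|y_{j-1}-y_0\|^2$. Jensen's inequality and (3) then give $p^2\le\frac38E+\frac38U+\frac32S$. Therefore
$$\tfrac12p^2-\tfrac{15}{16}S-\tfrac12U+4E\le-\tfrac3{16}S-\tfrac5{16}U+5E\le\tfrac18e_0^2.\tag{8}$$

*Linearization error.* Put $\omega_t=\frac{t(t+1)}{n(n+1)}$. Then $(1-\gamma_t)\omega_t=\omega_{t-1}$, $\gamma_t\omega_t=mw_j$ on block $t$, and $L\omega_t\gamma_t^2\le4L/n^2\le\alpha$.

By the hypothesis on $\theta$, the function $f+\langle\theta,g\rangle$ is $L$-smooth on $X$. Since $\bar x_t-\underline x_t=\gamma_t(z_t-z_{t-1})$,
$$\begin{aligned}
\omega_t\mathcal L(\bar x_t,y)&\le\omega_t\mathcal L_t(\bar x_t,y)+\tfrac\alpha2\|z_t-z_{t-1}\|^2\\
&\le\omega_{t-1}\mathcal L(\bar x_{t-1},y)+\sum_{j\in\text{block }t}w_j\mathcal L_t(u_j,y)+\tfrac\alpha2\|z_t-z_{t-1}\|^2 .
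\end{aligned}$$
Summing over $t$ gives $\mathcal L(x_+,y)\le\sum_jw_j\mathcal L_t(u_j,y)+\frac\alpha2Z$. Combine this with (7) and (8), and divide by two. ∎

## 6. Analysis of the outer loop

For a given stage and any $y^*\in Y^*$, put
$$h_0=r\alpha\|x_0-x^*\|^2,\qquad h_+=r\alpha\|x_+-x^*\|^2,$$
$$\Sigma=p^2+2h_0+h_++e_0^2,\qquad V=2h_0+\|y_0-y^*\|^2+e_0^2 .$$
Let $V_+$ be the value of $V$ at the next stage. A rejection leaves $V$ unchanged.

**Lemma 6.**

1. For every accepted stage and every $y^*\in Y^*$,
$$V_+\le V-\tfrac3{16}\Sigma,\qquad \Delta^2\le6\Sigma,\qquad \Delta\le6\sqrt V,\qquad \Sigma\le80\sqrt V\Delta .$$
2. For the multiplier $y^*$ in (1), every stage has $V\le D^2$ and $\|y_0\|\le2D$. The sum of $\Delta^2$ over accepted stages is at most $32D^2$.
3. Every accepted stage satisfies $\operatorname{err}(x_+)\le800D\Delta/r$.
4. A stage with $L\ge L_f+3L_gD$ is accepted.

*Proof.* The point $y_+$ maximizes $\Phi(y)=r\mathcal L(x_+,y)-\|y-y_0\|^2$ over $Y$. Hence $\Phi(y)+\|y-y_+\|^2\le\Phi(y_+)$ on $Y$. If the stage is accepted, (4) applies at $y_+$. So for **all** $x\in X$ and $y\in Y$,
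$$r\big[\mathcal L(x_+,y)-\mathcal L(x,\bar y)\big]+\|y-y_+\|^2+\tfrac14p^2\le r\alpha\|x-x_0\|^2+\|y-y_0\|^2+\tfrac1{16}e_0^2.\tag{9}$$

*Part 1.* Take $(x,y)=(x_+,\bar y)$ in (9) and use $r\alpha\|x_+-x_0\|^2\le2h_0+2h_+$. This gives
$$\|\bar y-y_+\|^2\le\tfrac34p^2+2h_0+2h_++\tfrac1{16}e_0^2.$$
Since $\|y_+-y_0\|^2\le2p^2+2\|\bar y-y_+\|^2$, it follows that
$$\|y_+-y_0\|^2+e_0^2\le4\Sigma,\qquad \Delta^2\le6\Sigma,\qquad \|\nu_+-\lambda_+\|^2\le8\delta^2\Sigma\le\tfrac1{32}\Sigma.\tag{10}$$
The last estimate uses Lemma 4(2).

We have $\frac r2Qx_+=\lambda_+-\lambda_0$ and $r\ge256H$, so $\frac{rH}2\|Qx_+\|^2\le\frac1{128}\|y_+-y_0\|^2$. Thus (A3) and (9) at $(x^*,y^*)$ give
$$5h_++\tfrac14p^2\le h_0+\|y^*-y_0\|^2-\|y^*-y_+\|^2+\tfrac1{16}e_0^2+\tfrac1{128}\|y_+-y_0\|^2.\tag{11}$$
The penalty at most doubles, so $V_+\le4h_++\|y_+-y^*\|^2+\|\nu_+-\lambda_+\|^2$. By (10) and (11),
$$V_+\le V-\big(h_++\tfrac14p^2+h_0+\tfrac{15}{16}e_0^2\big)+\tfrac1{16}\Sigma\le V-\tfrac3{16}\Sigma .$$
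In particular $\Sigma\le\frac{16}3V$, so $\Delta^2\le32V$ and $\Delta\le6\sqrt V$.

For the last claim of part 1, note that
$$\|y^*-y_0\|^2-\|y^*-y_+\|^2\le2\sqrt V\Delta,\qquad h_0\le2h_++2r\alpha\|x_+-x_0\|^2.\tag{12}$$
Substituting in (11) gives $3h_++\frac14p^2\le2\Delta^2+2\sqrt V\Delta$. Hence
$$\Sigma\le p^2+5h_++4\Delta^2\le12\Delta^2+8\sqrt V\Delta\le80\sqrt V\Delta.$$

*Part 2.* By (1), $\|y^*\|\le D$ and initially $V\le D^2$. Now apply part 1 and telescope. We use this $y^*$ in parts 3 and 4.

*Part 3.* First, $\mu\|x_+-x^*\|^2=10h_+/r\le10\Sigma/r\le800D\Delta/r$.

Second, $\operatorname{viol}(x)$ is the distance from $G(x)$ to the polar cone $Y^\circ$. Since $y_0+\frac r2G(x_+)-y_+\in Y^\circ$, we have $\operatorname{viol}(x_+)\le2\Delta/r$.

Third, (9) at $(x^*,0)$ gives $r(\varphi(x_+)-\varphi^*)\le\Sigma+4D\Delta\le84D\Delta$. In the other direction,
$$\varphi(x_+)-\varphi^*\ge-\langle y^*,G(x_+)\rangle\ge-D\operatorname{viol}(x_+).$$

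*Part 4.* Let $y'$ maximize $\Phi$ over $\{y\in Y:\|y\|\le3D\}$, a set containing $y^*$. Lemma 5 applies at $(x^*,y')$ and gives $\Phi(y')\le r\varphi^*+h_0+\frac1{16}e_0^2$. Also $\Phi(y^*)\ge r\varphi^*-\|y^*-y_0\|^2$. By strong concavity,
$$\|y'-y^*\|^2\le\Phi(y')-\Phi(y^*)\le V\le D^2 .$$
So $\|y'\|\le2D$ and the norm constraint is inactive. Therefore $y'=y_+$, and the stage passes the test. ∎

### Proof of Theorem 1(a)

After the first acceptance, Lemma 6(3) shows that the current output satisfies $\operatorname{err}\le C_0Db$, where $C_0=800/q$. The target $b$ never increases. Call a stage *active* if, when it starts, $b$ is undefined or $b>\varepsilon/(C_0D)$. It suffices to bound the cost of the active stages.

**Number of stages.** Every accepted stage has $\hat\Delta\le12D$. The initial target is thus at most $12D/\mu$, so there are $O(\ell_\varepsilon)$ active successes. An active failure has $\mu\le r<12D/b=O(D^2/\varepsilon)$ and doubles $r$. So there are $O(\ell_\varepsilon)$ active failures.

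Since $L\ge2L_f$, Lemma 6(4) shows that a rejection requires $L<6L_gD$. Hence $L=O(\mu\kappa)$ throughout. There are $O(\log(2\kappa))$ rejections, and their values of $\sqrt{L/\mu}$ sum to $O(\sqrt\kappa)$ because $L$ doubles each time. Altogether,
$$\sum_{\text{active}}\sqrt{L/\mu}=O(\sqrt\kappa\,\ell_\varepsilon).\tag{13}$$
By (2), this proves the oracle bound.

**Rounds.** Stages with $r=r_0$ are covered by (13), since $r_0\le L$. Suppose $r>r_0$, and let $\hat\Delta'$ be the residual estimate at the latest failure. The update rules give $rb\le2\hat\Delta'$ and $L_g\hat\Delta'\le L$. Therefore
$$rb\le24D,\qquad L_g\,rb\le2L.\tag{14}$$
We sum $\sqrt r$ over the active stages with $r>r_0$, treating each type separately.

- At successes, $\sqrt r\le\sqrt{24D/b}$. The values of $b$ decrease geometrically and exceed $\varepsilon/(C_0D)$.
- At failures, the values of $r$ double and are at most $24C_0D^2/\varepsilon$.
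- At rejections, $L_g>0$ and $r\le2C_0DL/(L_g\varepsilon)$. The values of $L$ at least double and stay below $6L_gD$.

Each sum is dominated by a geometric series with total $O(D/\sqrt\varepsilon)$. With (2) and (13), this proves the bound on rounds. ∎

### Proof of Theorem 1(b)

The proof of (a) shows that $b\to0$. We claim that $rb\to0$. If there are finitely many failures, then $r$ is bounded and the claim is clear. Otherwise $rb\le2\hat\Delta'\to0$ by Lemma 6(2).

Fix $\eta>0$. After finitely many stages there are no more rejections, and $rb\le\eta$. For the remaining stages, replace $24D$ by $\eta$ in the sums over successes and failures above. The number of rounds is then at most
$$C_\eta+O(\tau\sqrt\kappa\,\ell_\varepsilon)+O\big(\tau\sqrt{\eta D/(\mu\varepsilon)}\big),$$
where $C_\eta$ does not depend on $\varepsilon$. Multiply by $\sqrt\varepsilon$, let $\varepsilon\to0$, and then let $\eta\to0$. ∎

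### Proof of Theorem 1(c)

Let $\mathcal V$ be the minimum of $V$ over $y^*\in Y^*$. Consider an accepted stage, and take the minimizing $y^*$. Lemma 6 gives $\mathcal V_+\le\mathcal V-\frac3{16}\Sigma$ and $\|\bar y\|\le2D+p\le5D$.

Use (9) with $y=y^*$, together with $r\alpha\|x-x_0\|^2\le r\mu\|x-x^*\|^2+2h_0$. By (12) and Lemma 6(1),
$$r\operatorname{gap}(\bar y)\le2h_0+e_0^2+\|y^*-y_0\|^2-\|y^*-y_+\|^2\le\min\big\{\mathcal V,\ 82\sqrt{\mathcal V}\Delta\big\}.$$
By (EB), $\operatorname{dist}(y_0,Y^*)\le p+\sqrt{c\operatorname{gap}(\bar y)}$. The triangle inequality then gives
$$\sqrt{\mathcal V}\le\sqrt\Sigma+\sqrt{c\operatorname{gap}(\bar y)}.$$
This has two consequences.

- **(i)** Squaring and using $\Sigma\le80\sqrt{\mathcal V}\Delta$ gives $\sqrt{\mathcal V}\le164(r+c)\Delta/r$.
- **(ii)** If $r\ge100c$, then $\Sigma\ge0.81\mathcal V$, so $\mathcal V_+\le0.85\mathcal V\le q^2\mathcal V$.

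Put $\bar r=164(r_0+101c)/q$. We claim that $\sqrt{\mathcal V}\le\bar rb$ holds after every accepted stage. After a success with $r\le r_0+100c$, this follows from (i) and $\mathcal V_+\le\mathcal V$. That case includes the first acceptance. A success with larger $r$ preserves the inequality by (ii). A failure or rejection preserves it because $b$ is unchanged and $\mathcal V$ does not increase.

A failure therefore has $rb<\hat\Delta\le12\sqrt{\mathcal V}\le12\bar rb$. Hence $r\le24\bar r$ throughout. By (2), every stage takes $O(\tau\sqrt{\kappa+c/\mu})$ rounds. There are $O(\ell_\varepsilon+\log\kappa)$ active stages. ∎

## 7. Proof of Theorem 2

Error bounds that need no constraint qualification are classical in nonlinear programming [13]. We prove the form needed here from two standard facts.

- **Hoffman's bound [14].** The distance to the solution set of a feasible finite linear system is at most a constant times the violation of the system.
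- **Bounded linear regularity [15].** Suppose finitely many closed convex sets in a Euclidean space have a common point that lies in the relative interior of each nonpolyhedral one. Then, on bounded sets, the distance to their intersection is at most a constant times the sum of the distances to the sets.

Below, $y$ ranges over $\{y\in Y:\|y\|\le5D\}$, and $C$ denotes constants that do not depend on $y$. The set $\partial\rho(x^*)$ is a nonempty polyhedron. Put
$$a(y)=\nabla f(x^*)+Jg(x^*)^\top\theta+\lambda,\qquad \chi(y)=-\langle\theta,g(x^*)\rangle\ge0 .$$
Let $\psi=\psi(y)$ be the least-norm element of $a(y)+\partial\rho(x^*)$. Then $Y^*=\{y\in Y:\chi=0,\ \psi=0\}$. The quantities $a,\chi,\psi$ are bounded on our range of $y$.

**A lower bound on the gap.** By smoothness,
$$\mathcal L(x,y)+\mu\|x-x^*\|^2-\varphi^*\le-\chi+\big[\rho(x)-\rho(x^*)+\langle a,x-x^*\rangle\big]+C\|x-x^*\|^2.\tag{15}$$
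The bracket separates over agents. The least-norm property gives, for each $i$,
$$\sup_{s\in\partial\rho_i(x^{*(i)})}\langle a^{(i)}+s,-\psi^{(i)}\rangle=-\|\psi^{(i)}\|^2.\tag{16}$$

Suppose $\rho_i$ is polyhedral, or $x^{*(i)}$ lies in the interior of its ball. Then near $x^{*(i)}$, the increment of $\rho_i$ equals the support function of $\partial\rho_i(x^{*(i)})$ evaluated at the displacement. Take $x^{(i)}=x^{*(i)}-t\psi^{(i)}$. For all small $t>0$, uniformly in $y$, agent $i$ contributes $-t\|\psi^{(i)}\|^2$ to the bracket.

Suppose instead that $x^{*(i)}$ lies on the boundary of a ball of positive radius. By (16), $-\psi^{(i)}$ lies in the tangent half-space and $\langle a^{(i)},\psi^{(i)}\rangle=\|\psi^{(i)}\|^2$. So $x^{*(i)}-t\psi^{(i)}$ is within $Ct^2\|\psi^{(i)}\|^2$ of the ball. Let $x^{(i)}$ be its projection onto the ball. Then agent $i$ contributes at most $(-t+Ct^2)\|\psi^{(i)}\|^2$.

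In all cases $\|x-x^*\|\le t\|\psi\|$. For a small fixed $t$, (15) gives
$$\operatorname{gap}(y)\ge\chi+\tfrac t2\|\psi\|^2.\tag{17}$$

**An upper bound on the distance.** Let $F_i=K_i^*\cap g_i(x^{*(i)})^\perp$. Then $Y^*$ is the intersection of the sets $\{y:\theta^{(i)}\in F_i\}$ with the polyhedron
$$\mathcal P=\{y:\lambda\in\Lambda,\ -a(y)\in\partial\rho(x^*)\}.$$
Hoffman's bound gives $\operatorname{dist}(y,\mathcal P)\le C\|\psi\|$. For polyhedral $K_i$ it also gives $\operatorname{dist}(\theta^{(i)},F_i)\le C\chi$. Since $\chi$ is bounded, $\operatorname{dist}^2(\theta^{(i)},F_i)\le C\chi$.

For a semidefinite cone, split $\theta^{(i)}$ into blocks $\theta_{11},\theta_{12},\theta_{22}$ along the range and the kernel of $g_i(x^{*(i)})$. Then $\operatorname{tr}\theta_{11}\le C\chi$, and positive semidefiniteness gives
$$\operatorname{dist}^2(\theta^{(i)},F_i)=\|\theta_{11}\|_F^2+2\|\theta_{12}\|_F^2\le2\operatorname{tr}\theta_{11}\operatorname{tr}\theta^{(i)}\le C\chi .$$
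Strict complementarity means that some $y^*\in Y^*$ has $\theta^{*(i)}$ in the relative interior of $F_i$ for every semidefinite block.

Bounded linear regularity now gives $\operatorname{dist}^2(y,Y^*)\le C(\chi+\|\psi\|^2)$. With (17), this is (EB). ∎

## 8. Proof of Theorem 3

We adapt the standard chain construction [7, 16, 17]. Let the graph be complete in rounds divisible by $\tau$ and empty otherwise, with mixing matrices $P$ and $I$ respectively. Then (A4) holds. The first $k$ rounds contain $k'=\lfloor k/\tau\rfloor$ exchanges.

Set $d=2(k'+1)$, $f_i(\xi)=\frac\mu2\|\xi\|^2$, $\rho_i=0$ and $K_i=\{0\}$. For $a>0$, consider the following constraints, numbered $1,\dots,d$:
$$\frac{\xi_1-a}{\sqrt2}=0,\qquad \frac{\xi_l-\xi_{l-1}}{\sqrt2}=0\quad(2\le l\le d).$$
Odd agents hold the odd-numbered constraints, and even agents hold the even-numbered ones. The rows of each $Jg_i$ are orthogonal and have norm at most one, so $\|Jg_i\|\le1$. The solution is $a\mathbf 1$.

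Give every copy of constraint $l$ the multiplier $-2\sqrt2\,\mu a(d-l+1)$, and put $\lambda^{*(i)}=-\mu a\mathbf 1-Jg_i^\top\theta^{*(i)}$. The vectors $\lambda^{*(i)}$ of an odd and an even agent sum to zero, so this is a saddle point. Moreover,
$$\|\theta^{*(i)}\|^2\le8\mu^2a^2d^3,\qquad \|\lambda^{*(i)}\|^2\le16\mu^2a^2d^3.$$
Hence (1) holds if we choose $a$ so that $25N\mu^2a^2d^3=D^2$.

Let $E_l$ be the span of the first $l$ coordinate vectors. Local operations of an odd agent preserve $E_l$ for odd $l$, and those of an even agent preserve $E_l$ for even $l$. Before the first exchange, all vectors of $\mathbb R^d$ held by the agents lie in $E_1$. By induction, after $k'$ exchanges they lie in $E_{k'+1}=E_{d/2}$. Every possible output $x$ therefore satisfies
$$\operatorname{err}(x)\ge\mu\|x-x^*\|^2\ge\frac{\mu Na^2d}2=\frac{D^2}{50\mu d^2}\ge\frac{D^2}{200\,\mu\,(1+k/\tau)^2}.\qquad∎$$
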